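\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[margin=3.1cm]{geometry}

\setkomafont{disposition}{\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cstar}{\mathrm{C}^*}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathcal{R}}

\title{Short proofs of the normal subgroup theorems for $\Cstar$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
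\maketitle

\begin{abstract}
We give short proofs of two theorems of Robert on the identity component of the invertible group of a $\Cstar$-algebra. One describes its closed normal subgroups in terms of ideals. The other says that, in the unital case, a fully noncentral subgroup normalized by the commutator subgroup contains the commutator subgroup. We obtain this inclusion from the inverse function theorem and the fact that orthogonal elements commute. The arguments apply equally to unitaries, where they remove the extra hypotheses on the algebra that were previously needed.
\end{abstract}

\section{Introduction}
Let $A$ be a $\Cstar$-algebra, and let $\G_A$ and $\U_A$ be the identity components of its invertible and unitary groups. The normal subgroups of these groups were studied for factors by Kadison, and for several classes of simple $\Cstar$-algebras by de la Harpe and Skandalis, Thomsen, Elliott and R{\o}rdam, and Ng and Ruiz; references can be found in \cite{robert}. In that paper Robert treated general $\Cstar$-algebras by means of Lie ideals. Ando and Doucha \cite{AD} have since refined his description of the closed normal subgroups of $\U_A$, taking his theorem as their starting point. Chand and Robert \cite{CR} extended his method to show that the commutator subgroup of $\U_A$ is simple modulo its center whenever $A$ is simple and unital. Our purpose is to prove the two main theorems of \cite{robert} directly from textbook facts.

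We write $[X,Y]$ for the linear span of the elements $[x,y]=xy-yx$, and $(X,Y)$ for the group generated by the elements $(x,y)=xyx^{-1}y^{-1}$, where $x\in X$ and $y\in Y$. The closed two-sided ideal generated by $X$ is $\Id(X)$. The first theorem is \cite[Theorems 1.1 and 3.3]{robert}.

\begin{theorem}\label{closed}
Let $A$ be a $\Cstar$-algebra, let $H$ be a normal subgroup of $\G_A$, and put $I=\Id([H,A])$. Then $\overline{(H,\G_A)}=\overline{(\G_I,\G_A)}$. The same holds with $\U_A$ and $\U_I$ in place of $\G_A$ and $\G_I$.
\end{theorem}

Thus a closed normal subgroup contains $\overline{(\G_I,\G_A)}$ and is central modulo it, which is Robert's sandwich condition. As in \cite{robert}, we linearize with Trotter's formula. The original proof also invokes the Campbell--Baker--Hausdorff formula and the structure theorem of Bre\v{s}ar, Kissin and Shulman for closed Lie ideals \cite{BKS}. We need neither. The span of a group is an \emph{algebra}, and a Lie ideal that is also an algebra is handled by a short computation of Herstein's.

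The second theorem is the harder one. For invertibles it is \cite[Theorem 1.2]{robert}.

\begin{theorem}\label{nonclosed}
Let $A$ be a unital $\Cstar$-algebra and let $G$ be either $\G_A$ or $\U_A$. If a subgroup $H\subseteq G$ is normalized by $(G,G)$ and $\Id([H,A])=A$, then $(G,G)\subseteq H$. When $G=\G_A$, there is moreover an additive group $L$ with $[A,A]\subseteq L\subseteq A$ and
\[
H=\Big\{e^{b_1}\cdots e^{b_n}\ \Big|\ \sum_{j=1}^n b_j\in L\Big\}.
\]
\end{theorem}

For unitaries, \cite[Theorem 6.3]{robert} assumes that $H$ is normal and that $A$ has two full orthogonal projections, while the method of \cite{CR} assumes a full square zero element. The unrestricted statement appears to be new. We do not address the quantitative results of \cite{CR}.

In \cite{robert} and \cite{CR}, commutators are expanded into sums of conjugates of prescribed elements, by means of polynomial identities and square zero elements, with control of the norms and of the number of terms. In \cite{robert} the sums are then turned into products by a convergent solution of the first Kashiwara--Vergne equation. We avoid both steps. To see the idea, suppose that $A$ is simple and $H$ is normal. For a nonzero positive element $c$, the inverse function theorem shows that $G/H$ is generated by exponentials of elements of $cAc$. Apply this to two orthogonal elements $b$ and $c$. We get two generating sets of $G/H$ that commute with each other, so $G/H$ is abelian.

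Both devices have classical antecedents. Products of commutators were used to fill a neighborhood in a Lie group by van der Waerden \cite{vdW}, and commuting subgroups with disjoint supports are the standard tool for proving that groups of homeomorphisms are simple \cite{epstein}. The formula for $H$ requires one more fact, that the exponential is additive modulo $(\G_A,\G_A)$. We read this off from the monodromy of a Fuchsian equation, borrowing the idea from the theory of Drinfeld's associator and its connection with the Kashiwara--Vergne problem \cite{AT,AET}.

Section \ref{secclosed} contains the proof of Theorem \ref{closed} and recovers from it Robert's solution of the Elliott--R{\o}rdam conjecture. Section \ref{secnonclosed} contains the proof of Theorem \ref{nonclosed}. The monodromy computation is in the Appendix.

\section{Closed normal subgroups of invertibles and of unitaries}\label{secclosed}
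We treat the two groups together. Let $A^\sim$ be $A$ if $A$ is unital, and its unitization otherwise. Throughout, either
\begin{itemize}
\item $G=\G_A$, $\g=A$, and $p(a)=a$; or
\item $G=\U_A$, $\g=\{a\in A\mid a^*=-a\}$, and $p(a)=(a-a^*)/2$.
\end{itemize}
In both cases $G$ is the subgroup of the invertibles of $A^\sim$ generated by $e^{\g}$, the map $p$ is a real linear projection of $A$ onto $\g$, and $\g$ spans $A$ over $\C$. For a closed ideal $I$, the group $G_I$ (that is, $\G_I$ or $\U_I$) is the subgroup of $G$ generated by $e^{I\cap \g}$.

For $g\in G$ and $x\in A$ define operators on $A$ by
\[
\Ad_g(a)=gag^{-1},\qquad \delta_g(a)=gag^{-1}-a,\qquad \ad_x(a)=[x,a].
\]
Note that $\delta_g$ commutes with $p$ and that
\begin{equation}\label{addelta}
[g,a]=\delta_g(ag).
\end{equation}
Trotter's formula states that $e^{a+b}=\lim_n(e^{a/n}e^{b/n})^n$.

The first lemma is essentially due to Herstein \cite[Chapter 1]{herstein}.

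\begin{lemma}\label{subalgebra}
If $S$ is a closed subalgebra of $A^\sim$ and $[S,A]\subseteq S$, then $\Id([S,A])\subseteq S$.
\end{lemma}
\begin{proof}
For $s,t\in S$ and $a,b\in A^\sim$ we have
\[
[s,t]a=[s,ta]-t[s,a]\in S,\qquad b[s,t]a=[s,t]ab-\big[[s,t]a,b\big]\in S.
\]
So $S$ contains $J=\Id([S,S])$. Fix $s\in S$ and let $D$ be the derivation of $A/J$ induced by $[s,\cdot\,]$. Then $D^2=0$, so $2D(a)D(b)=D^2(ab)=0$ for all $a,b\in A/J$. Replacing $b$ by $ba$ gives $D(a)bD(a)=0$, and the choice $b=D(a)^*$ gives $D(a)=0$. Hence $[S,A]\subseteq J$.
\end{proof}

\begin{lemma}\label{linearize}
Let $N$ be a closed normal subgroup of $G$. Then
$\n=\{a\in \g\mid e^{ta}\in N\text{ for all }t\in\R\}$
is a closed real subspace, and for every $X\subseteq G$,
\[
(X,G)\subseteq N\quad\Longleftrightarrow\quad p\big(\overline{[X,A]}\big)\subseteq \n.
\]
\end{lemma}
\begin{proof}
The first assertion follows from Trotter's formula. By \eqref{addelta}, the condition on the right says that $\delta_x(a)\in\n$ for all $x\in X$ and $a\in\g$. If $(X,G)\subseteq N$, this holds because $e^{t\delta_x(a)}=\lim_n (x,e^{ta/n})^n$. Conversely, if it holds, then
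\[
xe^ax^{-1}=e^{a+\delta_x(a)}=\lim_n\big(e^{a/n}e^{\delta_x(a)/n}\big)^n\in e^aN.
\]
So $x$ commutes modulo $N$ with a generating set of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The groups $\overline{(H,G)}$ and $\overline{(G_I,G)}$ are closed and normal. By Lemma \ref{linearize}, applied with each of them as $N$, it is enough to show that
\[
\overline{[H,A]}=\overline{[I,A]}=\overline{[G_I,A]}.
\]
The second equality holds because $G_I\subseteq 1+I$ and the closed span of $G_I$ contains $I$.

Let $S$ be the closed span of $H$, which is an algebra. Differentiating $e^{ta}se^{-ta}\in S$, for $a\in\g$ and $s\in S$, gives $[S,A]\subseteq S$. By Lemma \ref{subalgebra}, $I\subseteq S$, so $[I,A]\subseteq\overline{[H,A]}$. For the reverse inclusion, let $(e_\lambda)$ be an approximate unit of $I$ that is quasicentral in $A$. If $h\in H$ and $a\in A$, then $[h,a]\in I$, and therefore $[h,a]=\lim_\lambda[h,ae_\lambda]\in\overline{[I,A]}$.
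\end{proof}

The following known averaging lemma (cf.\ \cite[Lemma 6.4]{KR}) is used in the corollary below and in the next section.

\begin{lemma}\label{average}
For each $c\in A$ there is a net $(c_\lambda)$ in the convex hull $C$ of $\{ucu^*\mid u\in\U_A\}$ such that $\|[c_\lambda,x]\|\to0$ for all $x\in A$.
\end{lemma}
\begin{proof}
Dixmier's approximation theorem says that in a von Neumann algebra the norm closed convex hull of any unitary orbit meets the center. By Kaplansky's density theorem, $\U_A$ is strong$^*$ dense in the unitary group of $A^{**}$. Hence some net in $C$ converges weak$^*$ to a central element of $A^{**}$. Given $x_1,\dots,x_n\in A$, the convex set $\{([d,x_1],\dots,[d,x_n])\mid d\in C\}\subseteq A^n$ thus has $0$ in its weak closure, and so in its norm closure.
\end{proof}

Let $\V_A$ be the closure of $\{\Ad_u\mid u\in\U_A\}$ in the automorphism group of $A$, with the point-norm topology. The next statement was conjectured in \cite{ER} and proved in \cite[Corollary 3.12]{robert}. We follow the outline of that proof.

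\begin{corollary}
For every simple $\Cstar$-algebra $A$, the group $\V_A$ is topologically simple.
\end{corollary}
\begin{proof}
Take $G=\U_A$. Let $W$ be a closed normal subgroup of $\V_A$ containing some $\phi\neq\mathrm{id}$. Then $N=\{u\in G\mid \Ad_u\in W\}$ is closed and normal, and it contains $\phi(u)u^*$ for all $u\in G$. If $N$ consisted of scalars, differentiating $\phi(e^{ta})e^{-ta}$ would show that $\phi(a)-a$ is a scalar for each $a\in\g$. This scalar would be $0$, because $\phi$ preserves spectra, contradicting $\phi\ne\mathrm{id}$. As $A^\sim$ has trivial center, it follows that $\Id([N,A])=A$. By Theorem \ref{closed}, $(G,G)\subseteq N$.

Given $c\in\g$, take $c_\lambda$ from Lemma \ref{average} and put $d_\lambda=c-c_\lambda$. By Lemma \ref{linearize}, $e^{d_\lambda}\in N$. Differentiating $\Ad_{e^{(1-t)d_\lambda}}\Ad_{e^{tc}}(x)$ in $t$ gives
\[
\|\Ad_{e^c}(x)-\Ad_{e^{d_\lambda}}(x)\|\leq\sup_{0\leq t\leq1}\big\|[c_\lambda,\Ad_{e^{tc}}(x)]\big\|\qquad(x\in A).
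\]
The right side tends to $0$, since $(c_\lambda)$ is bounded and $[0,1]$ is compact. So $\Ad_{e^c}\in W$ for all $c\in\g$, and $W=\V_A$.
\end{proof}

\section{Non-closed normal subgroups of invertibles and of unitaries}\label{secnonclosed}
From now on $A$ is unital. A set $X\subseteq A$ is called full if $\Id(X)=A$, or equivalently, if it lies in no maximal ideal. Recall that the quotient by a maximal ideal has center $\C1$.

Let $\F$ be the family of subgroups $H\subseteq G$ that are normalized by $(G,G)$ and for which $[H,A]$ is full. This family is invariant under conjugation by $G$. We assume that it is nonempty, so that no quotient of $A$ is one-dimensional.

If $\gamma$ is a smooth curve in $G$ with $\gamma(0)=1$, then $t\mapsto(g,\gamma(t))$ is another such curve, and its derivative at $0$ is $\delta_g(\gamma'(0))$. We use this repeatedly.

\begin{lemma}\label{family}
Let $H,K\in\F$ and $u\in G$. Then
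\begin{enumerate}
\item[(i)] the span of $H$ is dense in $A$;
\item[(ii)] $(H,K)\in\F$;
\item[(iii)] $H\cap u^{-1}Hu\in\F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The closed span $S$ of $H$ is an algebra invariant under conjugation by $(v,e^{tc})$, for $v\in\U_A$ and $c\in\g$. Differentiating, $[vcv^*-c,S]\subseteq S$. Lemma \ref{average} gives $[c,S]\subseteq S$, and then Lemma \ref{subalgebra} gives $S=A$.

(ii) Clearly $(G,G)$ normalizes $(H,K)$. Suppose that $(H,K)$ consists of scalars modulo a maximal ideal $M$. For $h\in H$, $k\in K$, $g\in G$ and $a\in\g$, the curve $(h,(k,(g,e^{ta})))$ lies in $(H,K)$. So $\delta_h\delta_k\delta_g(a)$ is scalar modulo $M$. In $A/M$, an equation $hxh^{-1}=x+\lambda1$ forces $\lambda=0$, by comparison of spectra. Hence, if $\delta_h(x)$ is scalar modulo $M$ for all $h$ in a set with dense span, then $x$ is scalar modulo $M$. By (i) we can apply this to $H$, $K$ and $G$ in turn. We find that every $a\in\g$ is scalar modulo $M$, a contradiction.

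(iii) The groups $H$ and $u^{-1}Hu$ have the same image in $G/(G,G)$, and both are normalized by $(G,G)$. So they normalize each other, and their intersection contains $(H,u^{-1}Hu)$. Now apply (ii).
\end{proof}

For a set $X$ of positive elements, let $\Gamma(X)$ be the subgroup of $G$ generated by the elements $e^{bab}$ with $b\in X$ and $a\in\g$. The next proposition is the key step.

\begin{proposition}\label{open}
If $H\in\F$ and $X$ is a full set of positive elements, then the product set $H\,\Gamma(X)$ is a neighborhood of $1$ in $G$.
\end{proposition}
\begin{proof}
Let $\mathcal B$ be the Banach algebra of bounded real linear operators on $A$. For a subgroup $K\subseteq G$, let $\RR(K)$ consist of those $T\in\mathcal B$ for which there is a smooth map $f\colon A\to A$ with
\[
f(A)\subseteq K,\qquad f(0)=1,\qquad f'(0)=pT.
\]
Multiplying such maps pointwise, and precomposing them with operators, shows that $\RR(K)$ is a right ideal of $\mathcal B$. We will prove that $\RR(H)+\RR(\Gamma(X))$ contains the identity operator.

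For $h,k\in H$, the map $a\mapsto(h,(k,e^{p(a)}))$ shows that $\delta_h\delta_k\in\RR(H)$. Since
\[
\delta_h\delta_k-\delta_k\delta_h=\Ad_{hk}-\Ad_{kh}=\delta_{(h,k)}\Ad_{kh},
\]
we get $\delta_{(h,k)}\in\RR(H)$, and then $\ad_{(h,k)}\in\RR(H)$ by \eqref{addelta}. The set $\{x\in A\mid \ad_x\in\overline{\RR(H)}\}$ is a closed complex subalgebra of $A$, because
\[
[\lambda x,a]=[x,\lambda a],\qquad [xy,a]=[x,ya]+[y,ax].
\]
It therefore contains $(H,H)$, whose span is dense by Lemma \ref{family}. Thus $\ad_x\in\overline{\RR(H)}$ for all $x\in A$.

For $b\in X$, the map $a\mapsto e^{bp(a)b}$ shows that the operator $a\mapsto bab$ belongs to $\RR(\Gamma(X))$. The squares of the elements of $X$ form a full set, so $1=\sum_{j=1}^n s_jb_j^2t_j$ for some $b_j\in X$ and $s_j,t_j\in A$. Consequently
\[
a=\sum_{j=1}^n[s_jb_j,\,b_jt_ja]+\sum_{j=1}^n b_j(t_jas_j)b_j\qquad(a\in A).
\]
This puts the identity operator in the closure of the right ideal $\RR(H)+\RR(\Gamma(X))$. That right ideal then contains an invertible operator, and hence the identity.

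We have obtained a smooth map $f$ with values in $H\,\Gamma(X)$ such that $f(0)=1$ and $f'(0)=p$. Near $0$, the map $\log\circ f$ sends $\g$ to $\g$, and its derivative at $0$ is the identity of $\g$. By the inverse function theorem, the range of $f$ is a neighborhood of $1$ in $G$.
\end{proof}

Let $N$ be the intersection of all members of $\F$, a normal subgroup of $G$. Let $Z$ be the preimage in $G$ of the center of $G/N$. Our aim is to show that $Z=G$.

\begin{lemma}\label{central}
If $b,c\in A$ are positive, $bc=0$, and $c$ is full, then $\Gamma(\{b\})\subseteq Z$.
\end{lemma}
\begin{proof}
Fix $u\in\Gamma(\{b\})$ and $H\in\F$. Since $bc=cb=0$, the element $u$ commutes with $\Gamma(\{c\})$. Given $g\in G$, put $K=g^{-1}Hg$. For $k\in K\cap u^{-1}Ku$ and $v\in\Gamma(\{c\})$ we have $(k,u)\in K$, and so
\[
(gkv)\,u\,(gkv)^{-1}=g(k,u)g^{-1}\cdot gug^{-1}\in Hgug^{-1}.
\]
By Lemma \ref{family}(iii) and Proposition \ref{open}, the elements $gkv$ fill a neighborhood of $g$. So the coset $Hgug^{-1}$ is a locally constant function of $g$. As $G$ is connected, it is constant. This means that $(g,u)\in H$ for all $g\in G$ and $H\in\F$, that is, $u\in Z$.
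\end{proof}

The last assertion of Theorem \ref{nonclosed} also needs the following fact. It is \cite[Lemma 5.3]{robert}, and we give an independent proof in the Appendix.

\begin{lemma}\label{additive}
The map $\chi\colon A\to\G_A/(\G_A,\G_A)$ sending $a$ to the class of $e^a$ is a group homomorphism.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nonclosed}]
Let $X$ be the set of positive elements that are orthogonal to some full positive element. By Lemma \ref{central}, $\Gamma(X)\subseteq Z$. We claim that for every maximal ideal $M$ there is $b\in X$ such that $b^2$ is not scalar modulo $M$.

Since $A/M\neq\C$, there is a selfadjoint $y\in A$ with $y_+,y_-\notin M$. Since $M$ is prime, some element $x\in y_+Ay_-$ lies outside $M$. Then $x^2=0$, and after rescaling, $\|x+M\|>1$. Put
\[
b=(x^*x-1)_+,\qquad c=(1-x^*x)_+.
\]
From $(x^*x)x=0$ we get $cx=x$. So $\Id(c)$ contains $c+x^*x\geq1$, and $c$ is full. As $bc=0$, we have $b\in X$. Modulo $M$ the elements $b^2$ and $c$ are nonzero and orthogonal, so $b^2$ is not scalar. This proves the claim.

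The claim shows that $X$ is full. It also shows that $Z\in\F$, because $Z$ is normal and contains $e^{itb^2}$ for all $b\in X$ and $t\in\R$. By Proposition \ref{open}, the subgroup $Z=Z\,\Gamma(X)$ is open, so $Z=G$. Hence $(G,G)\subseteq N\subseteq H$.

Finally, let $G=\G_A$ and put $L=\chi^{-1}\big(H/(G,G)\big)$. By Lemma \ref{additive}, $L$ is an additive group, and $e^{b_1}\cdots e^{b_n}\in H$ if and only if $\sum_j b_j\in L$. Every element of $G$ is such a product, so the formula for $H$ follows. Also $\chi(\delta_g(a))=\chi(gag^{-1})\chi(a)^{-1}=1$ for $g\in G$ and $a\in A$. Since $G$ spans $A$, \eqref{addelta} gives $[A,A]\subseteq L$.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{additive}]
Let $\|a\|,\|b\|\leq 1/3$. On $\Omega=\C\setminus\{0,1\}$, consider the linear differential equation
\begin{equation}\label{fuchs}
Y'(z)=\Big(\frac az+\frac b{z-1}\Big)Y(z)
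\end{equation}
for a holomorphic $A$-valued function $Y$. A local solution with initial value in $\G_A$ continues analytically along every path in $\Omega$. It stays invertible, with inverse given by the adjoint linear equation, and so it stays in $\G_A$. Two such solutions near a point differ by a constant right factor. Thus continuation around a loop replaces $Y$ by $Ym$ for some $m\in\G_A$. Concatenating loops multiplies these factors, while changing the solution or the base point conjugates them. Their classes therefore define a homomorphism
\[
\mu\colon H_1(\Omega;\mathbb Z)\to\G_A/(\G_A,\G_A).
\]

We compute $\mu$ near $0$ by the method of Frobenius. Let $P(z)=\sum_{n\geq0}P_nz^n$, with $P_0=1$. The condition for $P(z)e^{a\log z}$ to solve \eqref{fuchs} is
\[
(n-\ad_a)P_n=-b(P_0+\dots+P_{n-1})\qquad(n\geq1).
\]
As $\|\ad_a\|\leq2/3$, the operator $n-\ad_a$ has an inverse of norm at most $3/n$. So the recursion can be solved, and $\|P_n\|\leq1$ by induction. The series converges for $|z|<1$, and $P(z)\in\G_A$ for small $z$. Hence $\mu$ takes the value $\chi(2\pi ia)$ on a small positively oriented circle around $0$.

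Now assume $\|a\|,\|b\|\leq1/6$. In the coordinates $1-z$ and $1/z$, equation \eqref{fuchs} keeps its form, with the pair $a,b$ replaced by $b,a$ and by $-a-b,b$, respectively. So the values of $\mu$ on small circles around $1$ and $\infty$, positively oriented in these coordinates, are $\chi(2\pi ib)$ and $\chi(-2\pi i(a+b))$. The three circles sum to zero in $H_1(\Omega;\mathbb Z)$. Therefore $\chi(x+y)=\chi(x)\chi(y)$ for all sufficiently small $x,y\in A$. For general $x$ and $y$, apply this to $x/n$ and $y/n$ with $n$ large, and take $n$-th powers in the abelian group $\G_A/(\G_A,\G_A)$.
\end{proof}

\end{document}
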